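\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\h}{\operatorname{h}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

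\begin{document}

\title[The arithmetic Bern\v{s}tein-Ku\v{s}nirenko inequality]
{An elementary proof of the arithmetic Bern\v{s}tein-Ku\v{s}nirenko
inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G50; Secondary 13P15, 14M25, 52A39}
\keywords{height of points, Laurent polynomials, mixed integrals,
sparse resultants}

\begin{abstract}
  We give an elementary proof of the theorem of Mart\'inez and Sombra
  that bounds the height of the isolated solutions of a sparse system
  by a sum of mixed integrals. It covers every adelic field with
  product formula and every nef toric metrized divisor, with no
  genericity assumption on the system.

  Arithmetic intersection theory is not used. The bound is deduced
  from the classical Bern\v{s}tein-Ku\v{s}nirenko theorem in one more
  variable, by estimating a resultant at high powers of the equations.
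\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By the theorem of Bern\v{s}tein and Ku\v{s}nirenko, $n$ Laurent
polynomials in $n$ variables have no more isolated common zeros in the
torus than the mixed volume of their Newton polytopes
\cite{Kus76,Ber75}. Over a field with an arithmetic structure, one can
ask for a similar bound on the height of these zeros. Following
results of Maillot \cite{Mai00} and Sombra \cite{Som05} for canonical
metrics, Mart\'inez and Sombra obtained such a bound for arbitrary nef
toric heights, by means of the Arakelov geometry of toric varieties
\cite{MS19}. The purpose of this paper is to derive their inequality
directly from the classical theorem.

Let $(\KK,\fM)$ be an adelic field satisfying the product formula.
Thus $\KK$ is an infinite field with a family of absolute values
$|\cdot|_v$, each Archimedean or discrete, and of weights $n_v>0$,
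indexed by $v\in\fM$. Every $\alpha\in\KK^\times$ has $|\alpha|_v=1$
for all but finitely many $v$, and $\sum_v n_v\log|\alpha|_v=0$.

Let $n\ge1$ and let $\TT$ be a split torus of dimension $n$ over
$\KK$, whose character lattice we identify with $\ZZ^n$. Consider
nonzero Laurent polynomials
\[
  f_i=\sum_{m}\alpha_{i,m}x^m\in\KK[x_1^{\pm1},\dots,x_n^{\pm1}],
  \qquad i=1,\dots,n,
\]
with Newton polytopes $\Delta_i\subset\RR^n$. Their isolated common
zeros, counted with multiplicities, form a $0$-cycle
$Z(f_1,\dots,f_n)$ of $\TT$. For $v\in\fM$ and $u\in\RR^n$ set
\[
  \psi_{i,v}(u)=
  \begin{cases}
    -\log\sum_m|\alpha_{i,m}|_v\,\e^{-\langle m,u\rangle}
      &\text{for $v$ Archimedean},\\
    -\log\max_m|\alpha_{i,m}|_v\,\e^{-\langle m,u\rangle}
      &\text{otherwise}.
  \end{cases}
\]
The $v$-adic \emph{roof function} of $f_i$ is the Legendre-Fenchel
dual
\begin{equation}\label{eq:dual}
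  \vartheta_{i,v}(y)=\inf_{u\in\RR^n}
  \big(\langle y,u\rangle-\psi_{i,v}(u)\big),\qquad y\in\Delta_i .
\end{equation}
A nef toric metrized divisor $\ol D_0$ on a toric compactification of
$\TT$ also has a lattice polytope $\Delta_0$ and roof functions
$\vartheta_{0,v}\colon\Delta_0\to\RR$, and it defines a height
$\h_{\ol D_0}$ for $0$-cycles. These notions and the mixed integral
$\MI$ are recalled in \S\ref{sec:prelim}.

\begin{theorem}[{Mart\'inez-Sombra \cite[Theorem 1.1]{MS19}}]
  \label{thm:main}
  For every proper toric variety $X$ with torus $\TT$ and every nef
  toric metrized divisor $\ol D_0$ on $X$,
  \[
    \h_{\ol D_0}(Z(f_1,\dots,f_n))\le
    \sum_{v\in\fM}n_v\MI(\vartheta_{0,v},\dots,\vartheta_{n,v}).
  \]
\end{theorem}

The proof in \cite{MS19} is the only one we know of for this
statement. It compares the left-hand side with the height of $X$ with
respect to $n+1$ metrized divisors, and then quotes the formula of
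Burgos Gil, Philippon and Sombra for the latter
\cite[Theorem~5.2.5]{BPS14}. It thus rests on Monge-Amp\`ere measures
on complex and Berkovich spaces, on heights of cycles of every
dimension, and on their computation for toric varieties.

Here all of this is replaced by three properties of one polynomial
with integer coefficients, the sparse resultant. Its exponents are
bounded by mixed integrals, its coefficients are not too large, and
its expansion at a given system starts with a multiple of the Chow
form of the isolated zeros. With the product formula, these properties
give the inequality up to an error. When the $f_i$'s are replaced by
their $k$-th powers, both sides grow like $k^{n+1}$ whereas the error
is $O(k^n\log k)$, so it disappears in the limit.

This use of powers is due to Sombra \cite{Som04}, who bounded in this
way the values of the resultant, and his is the earlier argument
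closest to ours. The three properties are also known, in various
forms. We prove each of them directly, so that no result on heights of
varieties or on resultants is assumed. Apart from the definitions
behind the statement, we use only Bern\v{s}tein's theorem over $\CC$,
Sard's theorem, Mahler's inequality for the coefficients of a
polynomial, and basic facts of convexity, algebraic geometry and
commutative algebra.

Definitions and two elementary lemmas are collected in
\S\ref{sec:prelim}. The properties of the resultant are established in
\S\ref{sec:res}, and Theorem~\ref{thm:main} in \S\ref{sec:proof}. In
\S\ref{sec:comp} we trace each step to its sources and note a slight
sharpening that comes with the proof.

\section{Mixed integrals, heights and norms}\label{sec:prelim}

For compact convex sets $C_0,\dots,C_n\subset\RR^{n+1}$, and for
continuous concave functions $\theta_i\colon Q_i\to\RR$ on polytopes
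$Q_0,\dots,Q_n\subset\RR^n$, the \emph{mixed volume} and the
\emph{mixed integral} are
\begin{align*}
  \MV(C_0,\dots,C_n)&=\sum_I(-1)^{n+1-\#I}
     \vol\Big(\sum_{i\in I}C_i\Big),\\
  \MI(\theta_0,\dots,\theta_n)&=\sum_I(-1)^{n+1-\#I}
     \int_{\sum_{i\in I}Q_i}\boxplus_{i\in I}\,\theta_i .
\end{align*}
Here $I$ runs over the nonempty subsets of $\{0,\dots,n\}$, and
$(\theta\boxplus\theta')(y)=\max_{z+z'=y}(\theta(z)+\theta'(z'))$ is
the sup-convolution. The mixed volume is monotone under inclusion
\cite[\S5.1]{Sch93}, and the mixed integral is additive in each
variable with respect to $\boxplus$ \cite[\S8]{PS08}.

Two further identities can be read off the definitions. Writing $c_Q$
for the constant function $c$ on $Q$, we have, for $\ell>0$ and
$c\in\RR$,
\begin{equation}\label{eq:affine}
  \MI(\ell\theta_0+c,\dots,\ell\theta_n+c)
  =\ell\MI(\theta_0,\dots,\theta_n)+c\MI(1_{Q_0},\dots,1_{Q_n}).
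\end{equation}
For $\theta\ge0$, let
$\Gamma(\theta)=\{(y,t)\mid 0\le t\le\theta(y)\}$. Then
$\Gamma(\theta\boxplus\theta')=\Gamma(\theta)+\Gamma(\theta')$, and so
for nonnegative functions
\begin{equation}\label{eq:MIMV}
  \MI(\theta_0,\dots,\theta_n)
  =\MV(\Gamma(\theta_0),\dots,\Gamma(\theta_n)).
\end{equation}

We use the classical theorem in the following form.

\begin{theorem}[Bern\v{s}tein \cite{Ber75}]\label{thm:BKK}
  Let $B_0,\dots,B_n\subset\ZZ^{n+1}$ be finite and nonempty. For all
  choices of complex coefficients outside a proper algebraic subset,
  $n+1$ Laurent polynomials with these supports have exactly
  $\MV(\conv B_0,\dots,\conv B_n)$ distinct common zeros in
  $(\CC^\times)^{n+1}$.
\end{theorem}

We next recall the meaning of the height in Theorem~\ref{thm:main},
see \cite[\S\S4--5]{MS19}. Fix an extension of each $|\cdot|_v$ to the
algebraic closure $\ol\KK$, and set
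$\val_v(p)=(-\log|p_j|_v)_j\in\RR^n$ for a point $p$ of the torus. Let
$Y$ be a $0$-cycle of $X$, with base change
$Y_{\ol\KK}=\sum_p\mu_p\,p$. Its height with respect to
$\ol D_0=(D_0,(\|\cdot\|_v)_v)$ is
\[
  \h_{\ol D_0}(Y)=-\sum_v n_v\sum_p\mu_p\log\|s(p)\|_v,
\]
for any rational section $s$ of $\mathcal O(D_0)$ over $\KK$ without
zeros or poles on $Y$. The toric metrized divisor $\ol D_0$ is
\emph{nef} when $D_0$ is nef, the metrics are semipositive and all
closed points have nonnegative height. In that case, the distinguished
section $s_{D_0}$ satisfies
$\log\|s_{D_0}\|_v=\psi_{0,v}\circ\val_v$ on the $v$-adic analytic
torus, for a concave function $\psi_{0,v}$. This function is at
bounded distance from $\Psi(u)=\min_{y\in\Delta_0}\langle y,u\rangle$,
and equals $\Psi$ for all but finitely many $v$. The roof function
$\vartheta_{0,v}$ is defined by \eqref{eq:dual}.

For $i=0,\dots,n$, the functions $\vartheta_{i,v}$ are continuous and
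concave on $\Delta_i$, and are zero for all but finitely many $v$. If
$Y$ lies in $\TT$, taking $s=s_{D_0}$ and inverting \eqref{eq:dual}
gives
\begin{equation}\label{eq:height}
  \h_{\ol D_0}(Y)=\sum_v n_v\sum_p\mu_p\max_{y\in\Delta_0}
  \big(\vartheta_{0,v}(y)-\langle y,\val_v(p)\rangle\big).
\end{equation}
For $Y=Z(f_1,\dots,f_n)$, the sum is over the isolated zeros
$p\in(\ol\KK^\times)^n$, and
$\mu_p=\dim_{\ol\KK}\ol\KK[[x-p]]/(f_1,\dots,f_n)$.

\begin{remark}
  Equivalently, a closed point is counted with the length of its local
  algebra, which is the intersection multiplicity used in \cite{MS19}.
  In \S2 of the arXiv version, this number is written as a dimension
  over the base field. At a nonrational point it has to be read as a
  length, since otherwise even the bound for the degree would fail for
  $x^2-2$ over $\QQ$.
\end{remark}

\begin{lemma}\label{lem:roof}
  The roof functions have the following properties.
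  \begin{enumerate}
  \item\label{it:coef} For $1\le i\le n$, $k\ge1$ and
    $m\in k\Delta_i\cap\ZZ^n$, the coefficient $\beta$ of $x^m$ in
    $f_i^k$ satisfies $\log|\beta|_v\le k\,\vartheta_{i,v}(m/k)$ for
    every $v$.
  \item\label{it:pos} For $0\le i\le n$, the function
    $\sum_v n_v\vartheta_{i,v}$ is nonnegative on $\Delta_i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Expanding $f_i^k$ gives
  $|\beta|_v\,\e^{-\langle m,u\rangle}\le\e^{-k\psi_{i,v}(u)}$ for all
  $u$, which is \eqref{it:coef}.

  By concavity, it suffices to check \eqref{it:pos} at a vertex $m$ of
  $\Delta_i$. For $i\ge1$ we have
  $\vartheta_{i,v}(m)\ge\log|\alpha_{i,m}|_v$ with $\alpha_{i,m}\ne0$,
  and the product formula applies.

  For $i=0$, take a maximal cone $\sigma$ of the fan of $X$ on which
  $\Psi=\langle m,\cdot\rangle$. The section $s=x^ms_{D_0}$ has no zero
  or pole at the corresponding fixed point $p_\sigma\in X(\KK)$. On
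  the torus, $-\log\|s\|_v=\phi\circ\val_v$ for the convex function
  $\phi=\langle m,\cdot\rangle-\psi_{0,v}$. For any $u\in\RR^n$ and
  $u'$ interior to $\sigma$, the continuity of the metric gives
  $\phi(u+tu')\to-\log\|s(p_\sigma)\|_v$ as $t\to+\infty$. A convex
  function of $t$ with a finite limit at $+\infty$ is nonincreasing,
  so this limit is $\inf\phi=\vartheta_{0,v}(m)$. Hence
  $\sum_v n_v\vartheta_{0,v}(m)=\h_{\ol D_0}(p_\sigma)\ge0$.
\end{proof}

Neither $X$ nor the metrics will appear again. Our last tool is a norm
on polynomials. For $P=\sum_\nu c_\nu U^\nu$ in $N$ variables over a
field with an absolute value, and for $w\in\RR^N$, set
\[
  \|P\|_w=\max_\nu|c_\nu|\,\e^{\langle\nu,w\rangle}
  \quad\text{and}\quad
  \deg_w(P)=\max_{c_\nu\ne0}\,\langle\nu,w\rangle .
\]

\begin{lemma}\label{lem:norm}
  Let $P=P_1\cdots P_r$ be nonzero of degree at most $q$, where
  $q\ge1$. Then $\prod_j\|P_j\|_w=\|P\|_w$ in the non-Archimedean
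  case, and $\prod_j\|P_j\|_w\le(q(N+1))^q\,\|P\|_w$ in the
  Archimedean case.
\end{lemma}

\begin{proof}
  The first statement is Gauss' lemma. An Archimedean absolute value
  is a power, with exponent in $(0,1]$, of one induced from $\CC$.
  Rescaling the variables, we may thus work over $\CC$ with $w=0$. The
  Mahler measure $\mathrm M(P)$, the geometric mean of $|P|$ on the
  unit polycircle, is multiplicative and at most $(N+1)^q\|P\|_0$. By
  Mahler's inequality \cite{Mah62}, the coefficient of $U^\nu$ in
  $P_j$ has modulus at most
  $\prod_l\binom{d_l}{\nu_l}\,\mathrm M(P_j)$, where the $d_l\le q$
  are the partial degrees of $P_j$. Hence
  $\|P_j\|_0\le q^{\deg P_j}\mathrm M(P_j)$, and we multiply over $j$.
\end{proof}

\section{Sparse resultants}\label{sec:res}

Let $S=\conv(0,e_1,\dots,e_n)$ be the standard simplex. Throughout
this section, $Q_0,\dots,Q_n\subset\RR^n$ are lattice polytopes
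\emph{containing $S$}, a hypothesis that removes the degenerate cases
of sparse elimination. Consider the general Laurent polynomials
\[
  F_i=\sum_{m\in Q_i\cap\ZZ^n}U_{i,m}\,x^m,\qquad i=0,\dots,n.
\]
Write $U_i=(U_{i,m})_m$ and $U=(U_0,\dots,U_n)$, and let $N$ be the
total number of these variables. We view the points of $\CC^N$ as
systems of $n+1$ equations, and denote by $\nabla$ the Zariski closure
of the set of those having a zero in $(\CC^\times)^n$.

\begin{lemma}\label{lem:nabla}
  The set $\nabla$ is an irreducible hypersurface. Outside a closed
  subset $\nabla'$ of dimension at most $N-2$, it is smooth and
  consists of systems with exactly one zero in $(\CC^\times)^n$.
\end{lemma}

\begin{proof}
  Solving for the constant terms $U_{i,0}$, we see that the pairs
  formed by a system and a zero make up a variety
  $W\simeq\CC^{N-n-1}\times(\CC^\times)^n$, which is irreducible of
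  dimension $N-1$. Since $1,x_1,\dots,x_n$ occur in every $F_i$,
  vanishing at two distinct points imposes $2(n+1)$ independent linear
  conditions. So the triples formed by a system and two distinct zeros
  make up a variety of dimension $N-2$. Hence the projection
  $W\to\nabla$ is generically one-to-one, and its image contains a
  dense open subset of $\nabla$. Both statements follow.
\end{proof}

By this description of $W$, a polynomial in $U$ vanishes on $\nabla$
if and only if it is killed by the substitution
\[
  \rho\colon U_{i,0}\longmapsto U_{i,0}-F_i,\qquad i=0,\dots,n,
\]
which is defined over $\ZZ$. Hence $\nabla$ has a reduced equation
$R\in\ZZ[U]$ with coprime coefficients, and $R$ generates the kernel
of $\rho$ in $\ZZ[U]$. This is the \emph{sparse resultant} of
\cite[Chapter 8]{GKZ94}. It is homogeneous because $\nabla$ is a cone.
Over any field, it is a nonzero polynomial and, since $\rho(R)=0$, it
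vanishes at every system with a zero in the torus.

We first bound the exponents of $R$.

\begin{proposition}\label{prop:exp}
  Let $\theta_i\colon Q_i\to\RR$ be continuous concave functions, and
  set $w=(\theta_i(m))_{i,m}\in\RR^N$. Then
  $\deg_w(R)\le\MI(\theta_0,\dots,\theta_n)$.
\end{proposition}

\begin{proof}
  For $\omega\in\ZZ_{>0}^N$, let $B_i\subset\ZZ^{n+1}$ consist of the
  points $(m,0)$ and $(m,\omega_{i,m})$ with $m\in Q_i\cap\ZZ^n$. We
  claim that
  \begin{equation}\label{eq:count}
    \deg_\omega(R)=\MV(\conv B_0,\dots,\conv B_n).
  \end{equation}
  For $a,b\in\CC^N$, consider the curve $\gamma(t)=a+bt^\omega$ in
  $\CC^N$ with coordinates $a_{i,m}+b_{i,m}t^{\omega_{i,m}}$.
  Substituting $U=\gamma(t)$ in the $F_i$'s gives the general system
  in $(x,t)$ with supports $B_i$. So, for almost all $(a,b)$, the
  right-hand side of \eqref{eq:count} counts its solutions in
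  $(\CC^\times)^{n+1}$ by Theorem~\ref{thm:BKK}, and the left-hand
  side is the degree of $R(\gamma(t))$.

  Fix $b$ and set $\Phi(c,t)=c-bt^\omega$. Almost every $a$ lies
  outside $\nabla\cup\Phi(\nabla'\times\CC)$, which has dimension less
  than $N$. By Sard's theorem, almost every $a$ is also a regular
  value of $\Phi$ on $(\nabla\setminus\nabla')\times\CC$. For such an
  $a$, the curve $\gamma$ avoids $\nabla'$, and meets $\nabla$
  transversally and only for $t\ne0$. Thus each root of $R(\gamma(t))$
  is simple and gives exactly one solution $(x,t)$, which proves
  \eqref{eq:count}.

  For $\omega=(1,\dots,1)$ we obtain
  $\deg(R)=\MI(1_{Q_0},\dots,1_{Q_n})$, by \eqref{eq:MIMV}. In view of
  \eqref{eq:affine} and the homogeneity of $R$, adding one constant to
  all the $\theta_i$'s changes both sides of the desired inequality by
  the same amount. We may therefore assume that $\theta_i\ge1$. Let
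  $\ell\ge1$ and take $\omega=\lfloor\ell w\rfloor$. Then
  $\conv B_i\subset\Gamma(\ell\theta_i)$, and the monotonicity of the
  mixed volume gives
  $\deg_\omega(R)\le\ell\MI(\theta_0,\dots,\theta_n)$. Divide by
  $\ell$ and let $\ell\to\infty$.
\end{proof}

For the coefficients of $R$, a crude bound is enough.

\begin{proposition}\label{prop:coef}
  Let $T$ be a lattice simplex containing all the $Q_i$'s, and let $q$
  be the number of lattice points of $(n+1)T$. Then $N+1\le q^2$,
  $\deg(R)\le q$, and the coefficients of $R$ have modulus at most
  $q^{5q}$.
\end{proposition}

\begin{proof}
  Since $S\subset T$, we have $q\ge n+2$ and $N\le(n+1)q$, whence
  $N+1\le q^2$.

  Let $b_0,\dots,b_n$ be the vertices of $T$ and set
  $E=(n+1)T\cap\ZZ^n$. Each $a\in E$ is a nonnegative combination of
  the $b_j$'s with coefficients adding up to $n+1$. One of these
  coefficients is at least $1$, so we can choose $i=i(a)$ with
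  $a-b_i\in nT$. Define a $q\times q$ matrix $\mathcal M$ over
  $\ZZ[U]$ by
  \[
    x^{a-b_{i(a)}}F_{i(a)}=\sum_{a'\in E}\mathcal M_{a,a'}\,x^{a'},
    \qquad a\in E,
  \]
  and write $\det(t\,\mathrm{Id}-\mathcal M)=t^r(P+tP')$ with
  $P\in\ZZ[U]$ nonzero and $P'\in\ZZ[U,t]$.

  The substitution $U_{i,0}\mapsto U_{i,0}-F_i+tx^{b_i}$ turns $F_i$
  into $tx^{b_i}$. It thus makes $(x^a)_{a\in E}$ an eigenvector of
  $\mathcal M$ with eigenvalue $t$, and so it kills $P+tP'$. Setting
  $t=0$ gives $\rho(P)=0$, that is, $R$ divides $P$ in $\ZZ[U]$. Each
  entry of $\mathcal M$ is zero or a variable, so $\deg(P)\le q$ and
  $\|P\|_0\le(q+1)^q\le q^{2q}$. As $\|P/R\|_0\ge1$,
  Lemma~\ref{lem:norm} yields $\|R\|_0\le q^{3q}\|P\|_0\le q^{5q}$.
\end{proof}

Finally, we relate $R$ to the isolated zeros of a given system. The
specialization of $R$ at that system may vanish identically, so we use
the first nonzero part of its Taylor expansion.

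\begin{proposition}\label{prop:div}
  Let $K$ be an algebraically closed field and let $g_i$,
  $i=1,\dots,n$, be Laurent polynomials over $K$ with exponents in
  $Q_i$. Set
  \[
    \wt R=R(F_0,\,g_1+F_1,\dots,g_n+F_n)\in K[U]\setminus\{0\},
  \]
  and let $G$ be the part of $\wt R$ of lowest degree in
  $U'=(U_1,\dots,U_n)$. If $p\in(K^\times)^n$ is an isolated zero of
  $g_1,\dots,g_n$ of multiplicity $\mu$, then $G$ is divisible by the
  $\mu$-th power of the linear form $F_0(p)=\sum_m p^m\,U_{0,m}$.
\end{proposition}

\begin{proof}
  Let $\Lambda=K[[U']]$, with maximal ideal $\fm$, and let $L$ be an
  algebraic closure of its field of fractions. We show that $p$ splits
  into $\mu$ distinct zeros of the perturbed system
  $(g_i+F_i)_{1\le i\le n}$ over $L$.

  First, every zero $\xi\in(L^\times)^n$ of this system is simple.
  Indeed, its coefficients $c_{i,m}$ are algebraically independent
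  over $K$, and $c_{i,0}=-\sum_{m\ne0}c_{i,m}\xi^m$. Comparing
  transcendence degrees, we see that $\xi_1,\dots,\xi_n$ and the
  $c_{i,m}$ with $m\ne0$ are algebraically independent too. The
  Jacobian determinant at $\xi$ is a Laurent polynomial in these
  elements, and it is nonzero because it takes the value $1$ for the
  system $(x_1,\dots,x_n)$.

  Next, set $B=\Lambda[[x-p]]/(g_1+F_1,\dots,g_n+F_n)$. Eliminating
  $U_{1,0},\dots,U_{n,0}$ shows that $B$ is a power series ring over
  $K$ in as many variables as $\Lambda$, and
  $B/\fm B=K[[x-p]]/(g_1,\dots,g_n)$ has dimension $\mu$ over $K$. A
  local homomorphism of power series rings over $K$ of the same
  dimension with finite fiber is finite and flat
  \cite[Theorems 8.4 and 23.1]{Mat86}. So $B$ is a free
  $\Lambda$-module of rank $\mu$, generated by monomials in $x$ by
  Nakayama's lemma. Hence $B\otimes_\Lambda L$ is a $\mu$-dimensional
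  quotient of $L[x^{\pm1}]/(g_i+F_i)_i$. By the previous paragraph, it
  is the algebra of functions on $\mu$ distinct zeros
  $\xi^{(1)},\dots,\xi^{(\mu)}$.

  Let $D\in\Lambda[U_0]$ be the determinant of multiplication by $F_0$
  on $B[U_0]$. It is monic in $U_{0,0}$, and
  \[
    D=\prod_{j=1}^\mu F_0(\xi^{(j)}),\qquad
    D\equiv F_0(p)^\mu \pmod{\fm}.
  \]
  As a polynomial in $U_0$ over $L$, $\wt R$ vanishes on the $\mu$
  distinct hyperplanes $F_0(\xi^{(j)})=0$. So $D$ divides $\wt R$ in
  $L[U_0]$ and, being monic, also in $\Lambda[U_0]$. Taking the parts
  of lowest degree in $U'$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Multiplying $f_i$ by a monomial, or adding to $D_0$ the divisor of a
monomial while keeping the metrized line bundle, translates the
corresponding polytope and roof functions. Neither side of the
inequality changes, so we assume that $0\in\Delta_i$ for all $i$.
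Write $Z(f_1,\dots,f_n)_{\ol\KK}=\sum_p\mu_p\,p$.

For an integer $k\ge2$ and $i=0,\dots,n$, set
\[
  Q_i=k\Delta_i+S\quad\text{and}\quad
  \theta_{i,v}=
  \underbrace{\vartheta_{i,v}\boxplus\dots\boxplus\vartheta_{i,v}}_{k}
  \boxplus\,0_S\colon Q_i\longrightarrow\RR .
\]
Thus $\theta_{i,v}(ky+z)\ge k\,\vartheta_{i,v}(y)$ for $y\in\Delta_i$
and $z\in S$. Let $w_v=(\theta_{i,v}(m))_{i,m}\in\RR^N$. By
Lemma~\ref{lem:roof},
\begin{enumerate}
\item[(a)] for $i\ge1$, the coefficient of $x^m$ in $f_i^k$ has
  $v$-adic absolute value at most $\e^{\theta_{i,v}(m)}$;
\item[(b)] the vector $\sum_v n_vw_v$ has nonnegative coordinates.
\end{enumerate}
Let $R$ be the resultant for $Q_0,\dots,Q_n$. In
Proposition~\ref{prop:coef} we take for $T$ the $k$-th multiple of a
fixed lattice simplex containing every $\Delta_i+S$, so that
$q=O(k^n)$. Here and below, the implied constants do not depend on $k$.

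\subsection*{A factorization}
At an isolated zero $p$, the $f_i$'s form a regular sequence in any
order. Replacing one of them by its $k$-th power therefore multiplies
the length of the local algebra by $k$, and so $p$ has multiplicity
$k^n\mu_p$ for the system $f_1^k,\dots,f_n^k$. Let
$\wt R,G\in\KK[U]$ be as in Proposition~\ref{prop:div} for
$g_i=f_i^k$. The linear forms $F_0(p)$ are pairwise nonproportional,
and so
\begin{equation}\label{eq:factor}
  G=H\prod_p F_0(p)^{k^n\mu_p}
\end{equation}
for a nonzero polynomial $H$. The product $\prod_pF_0(p)^{\mu_p}$ has
coefficients in $\KK$, being the determinant of multiplication by
$F_0$ on the finite $\KK$-algebra of the isolated zeros. Hence
$H\in\KK[U]$. Fix a term $\eta\,U^\lambda$ of $H$ with
$\eta\in\KK^\times$.

\subsection*{The local estimate}
Let $\|\cdot\|_v$ now denote the norm on $\ol\KK[U]$ given by
$|\cdot|_v$ and the weight $w_v$. Set $\varepsilon_v=1$ if $v$ is
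Archimedean and $\varepsilon_v=0$ otherwise.

By Proposition~\ref{prop:coef}, $R$ has at most $(N+1)^q\le q^{2q}$
terms, and each of them expands into at most $2^q\le q^q$ terms when
we form $\wt R$. By the same proposition and (a), each resulting term
has norm at most $q^{5q\varepsilon_v}\exp(\deg_{w_v}(R))$. Together
with Proposition~\ref{prop:exp}, this gives
\[
  \log\|G\|_v\le\log\|\wt R\|_v\le
  \MI(\theta_{0,v},\dots,\theta_{n,v})+8\varepsilon_v\,q\log q .
\]
We have $\log\|H\|_v\ge\log|\eta|_v+\langle\lambda,w_v\rangle$, so
Lemma~\ref{lem:norm} applied to \eqref{eq:factor} yields
\begin{multline}\label{eq:local}
  \log|\eta|_v+\langle\lambda,w_v\rangle
  +k^n\sum_p\mu_p\log\|F_0(p)\|_v\\
  \le\MI(\theta_{0,v},\dots,\theta_{n,v})+11\varepsilon_v\,q\log q .
\end{multline}

\subsection*{The limit}
Let $\mathfrak S$ be the set of places that are Archimedean, or at
which some $\vartheta_{i,v}$ or some $\val_v(p)$ is nonzero. It is
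finite and independent of $k$. For $v\notin\mathfrak S$, every term of
\eqref{eq:local} other than $\log|\eta|_v$ vanishes.

Multiply \eqref{eq:local} by $n_v$ and sum over all $v\in\fM$. The
first term contributes $0$ by the product formula, and the second
contributes a nonnegative amount by (b). By the additivity of the
mixed integral,
\[
  \MI(\theta_{0,v},\dots,\theta_{n,v})
  =k^{n+1}\MI(\vartheta_{0,v},\dots,\vartheta_{n,v})+O(k^n).
\]
Dividing by $k^{n+1}$, we obtain
\begin{equation}\label{eq:global}
  \sum_{v\in\mathfrak S}n_v\sum_p\mu_p\frac{\log\|F_0(p)\|_v}{k}
  \le\sum_{v\in\fM}n_v\MI(\vartheta_{0,v},\dots,\vartheta_{n,v})
  +O\Big(\frac{\log k}{k}\Big).
\end{equation}
Keeping only the terms of $F_0(p)$ with $m=ky\in k\Delta_0$, we get
\[
  \frac{\log\|F_0(p)\|_v}{k}\ge
  \max_{y\in\Delta_0\cap\frac1k\ZZ^n}
  \big(\vartheta_{0,v}(y)-\langle y,\val_v(p)\rangle\big).
\]
Since $\Delta_0$ is a lattice polytope and $\vartheta_{0,v}$ is
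continuous, this maximum tends to the maximum over $\Delta_0$ as
$k\to\infty$. By \eqref{eq:height}, the lower limit of the left-hand
side of \eqref{eq:global} is thus at least
$\h_{\ol D_0}(Z(f_1,\dots,f_n))$, and the theorem follows. \qed

\section{Comparisons and an example}\label{sec:comp}

We first indicate where the steps above come from. In \cite{Som04},
Sombra evaluates the resultant at the $k$-th powers of $n+1$ Laurent
polynomials, and uses a bound $O(k^n\log k)$ for its height to
estimate its values by mixed volumes and $\ell^1$-norms. The limit in
\S\ref{sec:proof} is this device. What we add is to run it with the
roof functions as weights, which produces the mixed integrals, and on
the Taylor expansion of the resultant, which reaches the isolated
zeros of an arbitrary system. The same limit absorbs the cost of that
expansion, of extracting a factor, of adding the simplex $S$, and of
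sampling $\vartheta_{0,v}$ at finitely many points.

The Newton polytope of the resultant was described by Sturmfels
\cite{Stu94}. The expression of its support function as a mixed
integral, which contains Proposition~\ref{prop:exp}, is due to
Philippon and Sombra \cite[Proposition 4.6]{PS08}, see also
\cite[\S3]{DJS23}. Computing Newton polytopes of eliminants through
Bern\v{s}tein's theorem is the approach of Esterov and Khovanskii
\cite{EK08}. The paper \cite{PS08} also contains a counterpart of
Theorem~\ref{thm:main} for counting solutions over a curve, which
Mondal has recently revisited, in particular by lifting the system to
a higher dimension \cite{Mon26}.

Proposition~\ref{prop:coef} is a weak form of
\cite[Theorem 1.1]{Som04}. Its proof uses Macaulay's matrix and
Canny's generalized characteristic polynomial \cite{Can90}. The idea
behind Proposition~\ref{prop:div}, that isolated zeros survive in the
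lowest term of a perturbed resultant, is also Canny's, and was adapted
to sparse systems by Rojas \cite{Roj99}. Lemma~\ref{lem:norm} is a
standard inequality of Gelfond-Mahler type. Over global fields,
Lemma~\ref{lem:roof}\eqref{it:pos} for $i=0$ is part of the nefness
criterion of \cite{BMPS16}.

In \cite{MS19}, components of positive dimension and zeros at infinity
are discarded by proving that effective cycles have nonnegative height
with respect to suitable metrized divisors. Here they are all absorbed
by the cofactor $H$ in \eqref{eq:factor}, and that positivity becomes
the product formula for the single element $\eta$. As $\eta$ lies in
$\KK$, there is no need to extend the adelic structure to finite
extensions of $\KK$ either.

Finally, for $i\ge1$ the proof only uses that the $\vartheta_{i,v}$
are continuous concave functions on $\Delta_i$, zero for all but
finitely many $v$, that satisfy Lemma~\ref{lem:roof}\eqref{it:coef}.
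By Cauchy's inequalities for $f_i^k$, this remains true if, at the
Archimedean places, $\psi_{i,v}$ is replaced by the larger function
\[
  u\longmapsto-\log\max\{|f_i(z)|_v\mid
  z\in(\CC^\times)^n,\ \val_v(z)=u\}.
\]
So Theorem~\ref{thm:main} also holds with the resulting smaller roof
functions.

\begin{example}
  Take $\KK=\QQ$, $n=1$ and $f_1=1+x-x^2$, with the Weil height. Then
  $\Delta_0=[0,1]$ and $\vartheta_{0,v}=0$, so that
  $\MI(\vartheta_{0,v},\vartheta_{1,v})=\max\vartheta_{1,v}
  =-\psi_{1,v}(0)$. The height of $Z(f_1)$ is
  $\log\frac{1+\sqrt5}{2}$. Theorem~\ref{thm:main} bounds it by
  $\log3$, and the variant above by
  $\log\max_{|z|=1}|f_1(z)|=\log\sqrt5$.
\end{example}

\end{document}
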